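\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{frontmatter}

\title{Exact symmetry-breaking diagram and nonlinear stability of surface solitons in trilete lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In-phase fundamental solitons at the junction of $M\geq3$ semi-infinite discrete nonlinear Schr\"odinger chains are studied without any approximation. The trilete lattice is the case $M=3$. For every propagation constant above the band, $\mu>2$, the symmetric branch is proved to have exactly one symmetry-breaking point. It is orbitally stable at all stronger inter-chain couplings and exponentially unstable at all weaker ones. The proof rests on a sum-of-squares identity valid at any degree of discreteness. In contrast to the previously reported diagram, asymmetric solitons exist on both sides of the bifurcation, and all those emerging from it are unstable. For $\mu\geq4$, all in-phase fundamental solitons are counted, the error of the variational approximation is bounded explicitly, and a strongly asymmetric branch is proved to be orbitally stable. It follows that the trilete lattice is bistable at fixed power.
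\end{abstract}
\end{frontmatter}

\section{Introduction}

The edge of a periodic medium can bind a wave, as Tamm showed for electrons in crystals \cite{Tamm}. In a waveguide array the binding may be supplied by self-focusing, which creates discrete surface solitons \cite{Makris,Suntsov}. Their standard model is the discrete nonlinear Schr\"odinger (DNLS) equation \cite{book}.

When identical arrays are linked, such solitons may undergo spontaneous symmetry breaking (SSB). The effect can be analyzed explicitly in small clusters \cite{ELS,Goodman} and in chains with only two nonlinear sites \cite{BM}. For two fully nonlinear chains linked at one site, the variational approximation (VA) and numerical calculations give a supercritical pitchfork \cite{two}.

Three chains joined through a triangle, the trilete lattice, were introduced by Stojanovi\'c, Maluckov, Had\v zievski and Malomed \cite{S}. Let $\varepsilon$ be the inter-chain coupling and $s$ the decay factor of the soliton's tail. The VA of Ref.~\cite{S} places the SSB at $\varepsilon=2/(7s)$. On the basis of the VA and of computations, mostly at propagation constant $\mu=5$, it was concluded that two asymmetric branches emerge there, that one of them is stable, and that both exist only at weaker coupling. Recent simulations of star networks of waveguides also show the symmetric soliton losing stability at an SSB point \cite{Kartashov}.

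The available rigorous results concern other regimes. The VA has been justified for weakly coupled uniform lattices \cite{CPS}, and DNLS solitons have been constructed near the continuum limit \cite{JW}. The closest stability theorem is that of Adami, Cacciapuoti, Finco and Noja \cite{ACFN}, for a continuous star graph with an attractive vertex. There the profile is explicit, and the symmetric state never loses stability. We know of no proof of the SSB diagram, or of the stability window, for the trilete lattice, where the profile has no known closed form.

In this work we treat the full lattice equations for any number $M\geq3$ of chains. The results, which refer to the in-phase fundamental solitons defined in Section 2, are as follows.
\begin{enumerate}
\item[(I)] For every $\mu>2$, the symmetric branch ends at $\varepsilon_c=1/[(M-1)s]$ and has exactly one SSB point $\varepsilon_b$, with
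\begin{equation}
\max\left\{\frac1{M-1},\frac{2}{(3M-2)s}\right\}<\varepsilon_b<\varepsilon_c. \label{eb}
\end{equation}
It is orbitally stable for $\varepsilon_b<\varepsilon<\varepsilon_c$ and exponentially unstable for $\varepsilon<\varepsilon_b$.
\item[(II)] For every $\mu>2$, asymmetric solitons bifurcate towards both sides of $\varepsilon_b$. Near the bifurcation point all of them are exponentially unstable.
\item[(III)] For $\mu\geq4$, Table~\ref{tab} lists all asymmetric solitons. The one with a single dominant chain is orbitally stable for $0<\varepsilon\leq\varepsilon_c/2$. The VA gives $\varepsilon_b$ with relative error at most $13s^6$.
\item[(IV)] For $M=3$ and $\varepsilon\geq2$, stable symmetric and asymmetric solitons coexist at each power between $4.33\varepsilon$ and $4.41\varepsilon$.
\end{enumerate}

Several ingredients are borrowed. The elimination of the tails is a lattice version of the Dirichlet-to-Neumann method for quantum graphs \cite{KNP}, combined with the minimal-solution technique for convex nonlinearities \cite{CR}. Transcritical branching is generic under permutation symmetry \cite{GSSbook}, and it occurs in the isolated trimer \cite{ELS}. The central new step is identity (\ref{sos}), together with inequality (\ref{key}). It was suggested by the factorizations known for the continuous cubic equation \cite{CGNT}.

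Section 2 sets up the model. Section 3 derives exact amplitude equations and the existence regions, Section 4 deals with stability, and Section 5 gives the conclusions.

\section{The model}

The chains are labeled by $j=1,\dots,M$ and their sites by $n\geq0$. Each pair of end sites is linked with strength $\varepsilon>0$:
\begin{equation}
i\frac{d\phi_{j,n}}{dz}+\phi_{j,n+1}+\phi_{j,n-1}+|\phi_{j,n}|^2\phi_{j,n}=0,
\qquad \phi_{j,-1}\equiv\varepsilon\sum_{l\neq j}\phi_{l,0}. \label{model}
\end{equation}
For $M=3$ this is the system of Ref.~\cite{S}. The flow in $\ell^2$ conserves the Hamiltonian and the power $P=\sum|\phi_{j,n}|^2$.

\emph{In-phase} solitons have the form $\phi_{j,n}=u_{j,n}e^{i\mu z}$ with positive $u\in\ell^2$. Omitting the chain index, they satisfy
\begin{equation}
u_{n+1}+u_{n-1}=\mu u_n-u_n^3,\qquad n\geq0. \label{stat}
\end{equation}
We take $\mu>2$ and write
\[
\mu=s+\lambda,\qquad \lambda=1/s>1,\qquad \nu=M-1,\qquad \gamma_n=u_{n-1}/u_n.
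\]
Multiplying the equation at site $n+m$ by $s^m$ and summing gives
\begin{equation}
u_{n-1}=\lambda u_n-\sum_{m\geq0}s^mu_{n+m}^3. \label{sum}
\end{equation}
Thus $\gamma_n<\lambda$. Adding the inequalities $u_{j,-1}<\lambda u_{j,0}$ shows that in-phase solitons require $\varepsilon<\varepsilon_c=\lambda/\nu$.

The linearization of Eq.~(\ref{stat}) is
\[
(\mathcal Lv)_n=(\mu-3u_n^2)v_n-v_{n+1}-v_{n-1}.
\]
Let $D$ be its restriction to $n\geq1$, with $v_0=0$. We call a tail \emph{fundamental} if $D$ is positive definite, and a soliton fundamental if all its tails are. This makes precise the requirement that the core of the soliton lie at the junction. It holds whenever $3u_n^2<\mu-2$ for $n\geq1$.

We use standard properties of such operators. Their essential spectrum is $[\mu-2,\mu+2]$. If there are eigenvalues below it, the lowest has a positive eigenvector. If the operator is positive definite, its inverse has positive entries. Pairing with the lowest eigenvector yields the \emph{positivity test}: $D$ is positive definite if $Df\geq0$ and $Df\neq0$ for some positive $f\in\ell^2$.

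\section{The exact amplitude equations}

\subsection{Elimination of the tails}

For given $u_0=a>0$, Eqs.~(\ref{stat}) at $n\geq1$ are equivalent to
\begin{equation}
u_n=as^n+\sum_{m\geq1}R_{nm}u_m^3,\qquad R_{nm}=\frac{s^{|n-m|}-s^{n+m}}{\lambda-s}>0. \label{fix}
\end{equation}
Iteration from $as^n$ produces polynomials in $a$. Their coefficients increase to those of an odd power series $U_n(a)$ with positive coefficients. Put $U_0=a$, and let $a_*$ be the supremum of the $a$ for which $U(a)\in\ell^2$. We have
\[
\sum_{m\geq1}s^{3m-n}R_{nm}=\rho(1-s^{2n}),\qquad \rho=\frac{s^3}{(1-s^2)(1-s^4)}.
\]
Hence $s^{-n}U_n$ is majorized, coefficient by coefficient, by the solution of $Y=a+\rho Y^3$. That series converges for $\rho a^2<4/27$, so $a_*>0$.

\emph{A fundamental tail with $u_0=a>0$ exists if and only if $a<a_*$, and it equals $U(a)$.} For $a<a_*$, the positive sequence $\psi=U'(a)$ satisfies $(D\psi)_n=\delta_{n,1}$, so the positivity test applies. Conversely, let $u$ be fundamental. It is positive, because $((D+2u^2)u)_n=a\delta_{n,1}$. It therefore dominates every iterate of Eq.~(\ref{fix}), and $f=u-U(a)\geq0$. Since
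\[
Df=u^3-U^3-3u^2f\leq0,
\]
positive definiteness forces $f=0$. Finally, the implicit function theorem gives fundamental tails for slightly larger $a$, whence $a<a_*$.

A shifted fundamental tail is again fundamental. Therefore $U_{n+1}=g(U_n)$, where $g=U_1$ is increasing and convex. An orbit of an increasing map is monotone, so $U_n$ decreases strictly with $n$.

By Eq.~(\ref{sum}), $u_{-1}=G(a)$, where
\begin{equation}
G(a)=a\,[\lambda-N(a^2)],\qquad N(x)=\sum_{i\geq1}d_ix^i,\qquad d_i>0,\quad d_1=\frac1{1-s^4}. \label{G}
\end{equation}
The in-phase fundamental solitons thus correspond one-to-one to the solutions $a_j\in(0,a_*)$ of
\begin{equation}
H(a_j)=\varepsilon\sum_{l=1}^Ma_l,\qquad H(a)\equiv G(a)+\varepsilon a. \label{red}
\end{equation}
Keeping only $d_1$ reproduces the variational equations of Ref.~\cite{S}.

The second variation reduces in the same way. We have $\mathcal L\psi=0$, $\psi_0=1$ and $\psi_{-1}=G'(a)$. Setting $\tilde v=v-v_0\psi$ therefore gives
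\begin{equation}
Q[v]\equiv\sum_{n\geq0}\left[(\mu-3u_n^2)v_n^2-2v_nv_{n+1}\right]
=G'(a)v_0^2+\langle\tilde v,D\tilde v\rangle. \label{Q}
\end{equation}

For results (III) and (IV) we also need explicit estimates. \emph{If $\mu\geq4$ and $a^2\leq\lambda/d_1$, then $a<a_*$ and}
\begin{equation}
\begin{gathered}
N'(a^2)\leq d_1(1+13s^6)<1.02,\qquad |G'''(a)|\leq6.5\,d_1,\\
g'(a)\leq0.37,\qquad \sum_{n\geq1}U_n^2\leq\tfrac43s^2a^2.
\end{gathered}\label{est}
\end{equation}
Here $s<0.268$ and $\rho a^2\leq s^2/(1-s^2)<0.081$. Put $\zeta=\rho Y^2$, so that $\rho a^2=\zeta(1-\zeta)^2$. Then $\zeta<0.1$, $Y<a/0.9$ and $Y'=1/(1-3\zeta)<10/7$. The last estimate in (\ref{est}) follows from $U_n\leq s^nY$.

Next, $g-sa=aN-a^3=\sum_{m\geq1}s^mU_m^3$ is majorized by $d_1s^4Y^3$. This gives $g'\leq s+5.3s^3<0.37$. Since $(Y^3)'''/6=Y'^4+18\zeta Y'^5<15$, it also gives $|G'''|\leq6d_1(1+14s^4)$. Finally, it gives $N'\leq d_1(1+s^4Z)$, where
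\[
Z=\frac{3}{2(1-\zeta)^2(1-3\zeta)}-\frac1{2(1-\zeta)^3}-1.
\]
This is a series in $\rho a^2$ with positive coefficients and no constant term, and it is below $0.96$ at $\rho a^2=0.081$. Hence $Z\leq(0.96/0.081)\rho a^2\leq13s^2$, which completes the proof of (\ref{est}).

For $\mu\geq4$, Eq.~(\ref{G}) now shows that $G$ has a zero $a_s>0$ with $a_s^2<\lambda/d_1$. In-phase solitons have $G(a_j)>0$, so $a_j<a_s$ and (\ref{est}) applies in each chain. In particular $3U_1^2<1$. Thus, for $\mu\geq4$, the condition $3u_n^2<\mu-2$ for $n\geq1$ characterizes the in-phase fundamental solitons.

\subsection{The existence region for the symmetric solitons}

Let $\mu>2$ be arbitrary. Consider any positive, strictly decreasing $\ell^2$ solution of Eq.~(\ref{stat}) with $\gamma_0\geq1$. It has three properties.

(a) \emph{Its tail is fundamental.} The differences $A_n=u_{n-1}-u_n$ and $B_n=A_{n+1}$ satisfy
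\begin{equation}
(\mathcal LA)_n=A_n^2(3u_n+A_n),\qquad (\mathcal LB)_n=-B_n^2(3u_n-B_n). \label{AB}
\end{equation}
Since $A_0\geq0$, the positivity test applies to $(A_n)_{n\geq1}$.

(b) \emph{For all $n\geq0$,}
\begin{equation}
\gamma_{n+1}-\gamma_n>\frac{\gamma_{n+1}u_n^2}{\mu},\qquad
\gamma_{n+1}^2-\gamma_n^2>\gamma_{n+1}u_n^2. \label{key}
\end{equation}
To prove this, put $W_n=u_n^2-u_{n-1}u_{n+1}=u_n^2(1-\gamma_n/\gamma_{n+1})$. Equation~(\ref{stat}) and $1<\gamma_{n+1}<\lambda$ give
\[
W_n-W_{n+1}=u_nu_{n+1}(u_n^2-u_{n+1}^2)
=\frac{u_n^4-u_{n+1}^4}{\gamma_{n+1}+1/\gamma_{n+1}}>\frac{u_n^4-u_{n+1}^4}{\mu}.
\]
Summation yields $W_n>u_n^4/\mu$, which is the first inequality. Substituting $u_n^2=\mu-\gamma_n-1/\gamma_{n+1}$ turns it into $\gamma_{n+1}+1/\gamma_n>\mu$. As $\gamma_n\geq1$, we get $\gamma_{n+1}+\gamma_n>\mu$. Multiplying this by the first inequality gives the second.

(c) \emph{If $\gamma_0=1$, then $G'(u_0)<-1/2$.} Extend the solution by $u_{-1-n}=u_n$ and take $v=A+2B$. Then $A_0=0$ and $v_{-1}=-v_0/2$. We use Eq.~(\ref{AB}), together with $B(A-B)\leq A^2/4$ and $A^3B+AB^3\leq A^4+B^4$:
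\begin{align*}
Q[v]+\tfrac12v_0^2=\sum_{n\geq0}v_n(\mathcal Lv)_n
&\leq\sum_{n\geq0}\left[A_n^3\left(\tfrac92u_n+3A_n\right)-B_n^3(12u_n-6B_n)\right]\\
&=\sum_{n\geq0}B_n^3\left(\tfrac92B_n-\tfrac{15}2u_n\right)<0.
\end{align*}
The claim follows from Eq.~(\ref{Q}).

The symmetric solutions of Eq.~(\ref{red}) obey
\begin{equation}
\nu\varepsilon=\gamma_0=\lambda-N(a^2). \label{sym}
\end{equation}
They form one branch, along which $\varepsilon$ decreases from $\varepsilon_c$ as $a$ grows from zero.

This branch reaches $\gamma_0=1$ at some $a<a_*$. Otherwise $a_*^2\leq\lambda-1$, and (\ref{key}) gives $U_n(a)\leq a(1+a^2/\mu)^{-n}$ for all $a<a_*$. The limit $U(a_*)$ would then be a strictly decreasing $\ell^2$ solution with $\gamma_0\geq1$. By (a) it would be fundamental, which is impossible at $a=a_*$. Consequently, \emph{for $1/\nu\leq\varepsilon<\varepsilon_c$ the lattice has exactly one positive, strictly decreasing symmetric soliton.}

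Since $H$ is strictly concave, two different amplitudes in Eq.~(\ref{red}) must lie on opposite sides of its maximum. Symmetry can therefore break only where $H'(a)=0$, that is, where
\[
G(a)/a+\nu G'(a)=0.
\]
The left side decreases strictly from $M\lambda$. By (c) and $\nu\geq2$, it is negative at $\gamma_0=1$. Hence there is exactly one SSB point, $\varepsilon_b>1/\nu$, and on the symmetric branch $H'(a)$ has the sign of $\varepsilon-\varepsilon_b$.

At this point $2a^2N'(a^2)=M\varepsilon_b$, so that
\begin{equation}
\frac{\lambda}{\varepsilon_b}=M-1+\frac{M}{2\vartheta},\qquad \vartheta=\frac{a^2N'(a^2)}{N(a^2)}>1. \label{ebexact}
\end{equation}
This proves (\ref{eb}). For $M=3$ it follows that $\varepsilon_b\to1/2$ as $\mu\to2$, whereas the VA gives $2/7$.

\subsection{Existence regions for the asymmetric solitons}

By the concavity of $H$, an asymmetric soliton has only two amplitudes. We say that it is of type $k$ if $k$ chains have amplitude $b$ and the other $M-k$ have amplitude $a<b$. For $M=3$, types 1 and 2 are the in-phase isosceles modes of Ref.~\cite{S}.

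Let $\hat a(\varepsilon)$ be the maximum point of $H$, which increases with $\varepsilon$. Define an analytic function $X(\tau)$, with $X'>0$, by $H(X(\tau))=H(\hat a)-\tau^2$. Then $b=X(\tau)$ and $a=X(-\tau)$, where $\tau>0$ is a root of
\begin{equation}
E_k(\tau)\equiv kX(\tau)+(M-k)X(-\tau)+\frac{\tau^2-H(\hat a)}{\varepsilon}=0. \label{E}
\end{equation}
At $\tau=0$ we have
\begin{equation}
E_k(0)=\frac{\hat a}{\varepsilon}\left[\nu\varepsilon-\lambda+N(\hat a^2)\right],\qquad E_k'(0)=(2k-M)X'(0). \label{E0}
\end{equation}
The bracket has a positive derivative in $\varepsilon$ and vanishes at $\varepsilon_b$. For every $\mu>2$, the implicit function theorem thus gives exactly one local branch of each type,
\begin{equation}
\varepsilon=\varepsilon_b+C(M-2k)\tau+O(\tau^2),\qquad C>0. \label{local}
\end{equation}
\emph{Types $k<M/2$ bifurcate into $\varepsilon>\varepsilon_b$, and types $k>M/2$ into $\varepsilon<\varepsilon_b$.}

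For the rest of this subsection let $\mu\geq4$ and $\varepsilon<\varepsilon_c$. Since $G'(a_s)\leq-2\lambda$, we have $\hat a<a_s$. The admissible range is $0<\tau<\tau_s$, where $X(\tau_s)=a_s$. Because $H(a_s)=\varepsilon a_s$, we have $E_k(\tau_s)>0$.

\emph{The function $E_k$ is strictly convex on $[0,\tau_s]$.} Put $\Lambda=\lambda+\varepsilon$. It is enough to show that $-X''\leq2/\Lambda$, for then $E_k''\geq2/\varepsilon-2M/\Lambda>0$. At the point $x=X(\tau)$,
\begin{equation}
-X''=\frac{2(H'^2+2\tau^2H'')}{H'^3}=\frac4{H'^3}\int_{\hat a}^{x}\tau^2H'''\,dx'. \label{X}
\end{equation}
The second form follows by differentiating the numerator with respect to $x$.

Suppose first that $x\leq2\hat a/3$, and write $H'=\Lambda-\chi$. Positivity of the $d_i$ gives $|H''|\geq2\chi/x$, and concavity of $H'$ gives $\tau^2\geq H'(\hat a-x)/2$. Hence $2\tau^2|H''|\geq\chi H'$. The first form of Eq.~(\ref{X}) then yields
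\[
-X''\leq\frac2{H'}-\frac{2\chi}{H'^2}\leq\frac2{H'}-\frac{2\chi}{\Lambda H'}=\frac2\Lambda.
\]
For $2\hat a/3\leq x\leq a_s$ we have $|H''|\geq c\equiv4d_1\hat a$. Taking $|H'|$ as the integration variable, we find $\tau^2\leq H'^2/(2c)$ and then $|\int\tau^2dx'|\leq|H'|^3/(6c^2)$. The second form of Eq.~(\ref{X}), with (\ref{est}), gives $-X''\leq13d_1/(3c^2)$. Also $\Lambda=\chi(\hat a)\leq3.25\,d_1\hat a^2$, so $-\Lambda X''<1$. This proves the convexity.

Convexity and Eq.~(\ref{E0}) give exactly one positive root for $\varepsilon<\varepsilon_b$, and none for $\varepsilon\geq\varepsilon_b$ if $k\geq M/2$. If $k<M/2$, there is one positive root at $\varepsilon_b$ and at most two above it.

To settle the last case, use the ratio $r=b/a>1$ as a parameter. Equations (\ref{red}) become
\begin{equation}
\lambda-N(b^2)=\varepsilon\left(k-1+\frac{M-k}r\right),\qquad
\lambda-N(a^2)=\varepsilon(kr+M-k-1). \label{r}
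\end{equation}
At fixed $r$, the ratio of the left sides decreases strictly from 1 to 0 on $0<a<a_s/r$. The ratio of the right sides is a constant in $(0,1)$. So there is exactly one solution for each $r$, with continuous $\varepsilon(r)<\lambda/r$.

For $k<M/2$, Eq.~(\ref{local}) shows that $\varepsilon(r)$ starts at $\varepsilon_b$ and initially grows. It therefore attains a maximum $\varepsilon_f^{(k)}\in(\varepsilon_b,\varepsilon_c)$. Each intermediate value is taken at least twice, and by convexity exactly twice. The maximum is taken only once, because two roots of $E_k$ would be simple and would persist to larger $\varepsilon$. This completes Table~\ref{tab}. We call a root \emph{inner} if $E_k'<0$ and \emph{outer} if $E_k'>0$.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccc}
 & $\varepsilon<\varepsilon_b$ & $\varepsilon=\varepsilon_b$ & $\varepsilon_b<\varepsilon<\varepsilon_f^{(k)}$ & $\varepsilon=\varepsilon_f^{(k)}$ & $\varepsilon>\varepsilon_f^{(k)}$\\ \hline
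$k<M/2$ & 1 (outer) & 1 (outer) & 2 (inner, outer) & 1 (fold) & 0\\
$k\geq M/2$ & 1 (outer) & 0 & \multicolumn{3}{c}{0 for all $\varepsilon>\varepsilon_b$}
\end{tabular}
\caption{The number of in-phase fundamental solitons of type $k$ for $\mu\geq4$, up to permutations of the chains.}
\label{tab}
\end{table}

Equations (\ref{r}) also control the error of the VA. They imply
\begin{equation}
\frac\lambda\varepsilon=kr+M-k-1+\frac{kr+M-k}{\vartheta\,r(r+1)},\qquad
\vartheta=\frac{N(b^2)-N(a^2)}{(r^2-1)N(a^2)}. \label{er}
\end{equation}
The VA corresponds to $\vartheta=1$, while Eqs.~(\ref{G}) and (\ref{est}) give $1<\vartheta\leq1+13s^6$. Along every branch, including the point (\ref{ebexact}), we therefore have
\[
\varepsilon_{\rm VA}(r)<\varepsilon(r)\leq(1+13s^6)\,\varepsilon_{\rm VA}(r).
\]

For $M=3$ and $k=1$, $\lambda/\varepsilon_{\rm VA}=r+1+2/r-1/(r+1)$. This function is convex, and its value and tangent at $r=1.3$ place its minimum between $3.4019$ and $3.4037$. At $\mu=5$, the value used in Ref.~\cite{S}, we obtain
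\[
1.368<\varepsilon_b<1.371,\qquad 1.407<\varepsilon_f^{(1)}<1.410.
\]
Between these points the symmetric soliton coexists with six in-phase asymmetric ones, which are missing from the diagram of Ref.~\cite{S}.

\section{Stability of the fundamental solitons}

Substituting $\phi=(u+p+iq)e^{i\mu z}$ into Eq.~(\ref{model}) and linearizing gives $p'=L_-q$ and $q'=-L_+p$, with $L_-=L_++2u^2$. By Eq.~(\ref{Q}),
\begin{equation}
\langle v,L_+v\rangle=\sum_{j,l}K_{jl}v_{j,0}v_{l,0}+\sum_j\langle\tilde v_j,D_j\tilde v_j\rangle,
\qquad K_{jl}=H'(a_j)\delta_{jl}-\varepsilon. \label{K}
\end{equation}
Since $L_-u=0$ and $u>0$, the operator $L_-$ is coercive on $u^\perp$. Two standard criteria apply.

First, a soliton is orbitally stable if $L_+$ and $L_-$ are both coercive on $u^\perp$ \cite{GSS}. This means that solutions starting close to $u$ in $\ell^2$ remain close to the circle $\{e^{i\alpha}u\}$ for all $z$. The essential spectrum is positive here, so strict positivity of the form implies coercivity.

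Second, the nonzero growth rates $\sigma$ are determined by the eigenvalues $-\sigma^2$ of $L_-^{1/2}L_+L_-^{1/2}$ on $u^\perp$ \cite{VK}. The number of positive growth rates therefore equals the number of negative directions of $L_+$ in $u^\perp$. In particular, two negative eigenvalues of $K$ imply exponential instability.

\subsection{The symmetric solitons}

Let $\mu>2$. The operator $L_+$ splits into a part acting on perturbations with $\sum_jv_j=0$ and a part acting on perturbations that are identical in all chains.

Perturbations of the first kind are orthogonal to $u$, and on them $K$ acts as the number $H'(a)$. The form is positive on them for $\varepsilon>\varepsilon_b$. For $\varepsilon<\varepsilon_b$ it has $M-1$ negative directions, which proves the instability.

For perturbations of the second kind, the form per chain is $Q[v]-\gamma_0v_0^2$, with $\gamma_0=\nu\varepsilon$. Its positivity on $u^\perp$ is the Vakhitov--Kolokolov condition, which was tested in Ref.~\cite{S} within the VA. To prove it, put
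\[
\eta_n=v_n/u_n,\qquad m_n=\sum_{l\geq n}u_lv_l.
\]
Orthogonality to $u$ means $m_0=0$. \emph{Under this constraint,}
\begin{align}
Q[v]-\gamma_0v_0^2={}&\sum_{n\geq1}u_{n-1}u_n(\eta_n-\eta_{n-1}-\gamma_nm_n)^2
+\sum_{n\geq0}(\gamma_n^2-1)u_n^2v_n^2\nonumber\\
&+\sum_{n\geq1}\left(\gamma_n^2-\gamma_{n-1}^2-\gamma_nu_{n-1}^2\right)m_n^2. \label{sos}
\end{align}
All sums converge, because $u_n$ and $m_n$ decay exponentially and $1<\gamma_n<\lambda$ for $n\geq1$.

To verify the identity, use $\mu-u_n^2=\gamma_n+1/\gamma_{n+1}$ to write
\[
Q[v]-\gamma_0v_0^2=\sum_{n\geq1}u_{n-1}u_n(\eta_n-\eta_{n-1})^2-2\sum_{n\geq0}u_n^2v_n^2.
\]
Summation by parts, with $m_0=0$ and $u_nv_n=m_n-m_{n+1}$, gives
\begin{align*}
2\sum_{n\geq1}u_{n-1}^2m_n(\eta_n-\eta_{n-1})
&=2\sum_{n\geq0}(m_n-m_{n+1})(\gamma_n^2m_n-m_{n+1})\\
&=\sum_{n\geq0}(\gamma_n^2+1)u_n^2v_n^2+\sum_{n\geq1}(\gamma_n^2-\gamma_{n-1}^2)m_n^2.
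\end{align*}
Expanding the square in the first sum of Eq.~(\ref{sos}) and inserting these two formulas proves the identity.

If $\gamma_0\geq1$, the first two sums in Eq.~(\ref{sos}) are nonnegative. By (\ref{key}), every coefficient of the third is strictly positive. The form therefore vanishes only if all $m_n=0$, that is, only if $v=0$.

Since $\varepsilon_b>1/\nu$, this covers the whole window $\varepsilon_b<\varepsilon<\varepsilon_c$, and result (I) is proved. It also shows that there are exactly $M-1$ positive growth rates, counted with multiplicity, for $1/\nu\leq\varepsilon<\varepsilon_b$.

\subsection{The asymmetric solitons}

For a soliton of type $k$ we have $H'(b)<0<H'(a)$. The matrix $K$ is a negative rank-one perturbation of a diagonal matrix with $k$ negative entries, so it has $k$ or $k+1$ negative eigenvalues. From $H'(b)=-2\tau/X'(\tau)$ and $H'(a)=2\tau/X'(-\tau)$ we obtain
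\[
\frac{\det K}{\prod_jH'(a_j)}=1-\varepsilon\sum_j\frac1{H'(a_j)}=\frac{\varepsilon}{2\tau}E_k'(\tau).
\]
The number is thus $k$ at an outer root and $k+1$ at an inner one.

\emph{For every $\mu>2$, all solitons of type $k\geq2$ and all inner solitons of type 1 are exponentially unstable.} Near the bifurcation point the type-1 root is inner, by Eq.~(\ref{E0}). Together with Eq.~(\ref{local}), this proves (II).

It remains to show that \emph{the type-1 soliton is orbitally stable for $\mu\geq4$ and $\varepsilon\leq\varepsilon_c/2$.} It is unique there, because $\varepsilon_c/2<\varepsilon_b$ by (\ref{eb}).

We first bound its asymmetry. Put $w=r^2/\nu$. Equation~(\ref{er}) gives
\begin{equation}
2\leq\frac\lambda{\nu\varepsilon}\leq1+\frac1{r(r+1)}+\frac w{r+1}. \label{w}
\end{equation}
Hence $r^2/2\geq w\geq r+1-1/r$, and so $r^3-2r^2-2r+2\geq0$. This cubic is negative on $[1,2.48]$. It follows that $r>2.48$, $w>3$ and $w>r+2/(r+2)$. Using $b^2\leq N(b^2)=\lambda-\nu\varepsilon/r$ and (\ref{w}), we find
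\begin{equation}
\frac{rb^2}{\nu\varepsilon}\leq\frac{r\lambda}{\nu\varepsilon}-1\leq\frac{r(r+w)}{r+1}\leq2(w-1). \label{kappa}
\end{equation}

Perturbations that vanish in the dominant chain and sum to zero over the others decouple. The form is positive on them, since $H'(a)>0$. The remaining perturbations equal $v_b$ in the dominant chain and $v_a$ in each of the others. Put $y_1=bv_{b,0}$ and $y_2=\nu av_{a,0}$. By Eqs.~(\ref{G}) and (\ref{r}), the $K$ term of Eq.~(\ref{K}) equals
\[
\frac{\nu\varepsilon}{rb^2}(y_1-wy_2)^2-2N'(b^2)y_1^2-\frac2\nu N'(a^2)y_2^2.
\]
We have the identity
\[
(y_1-wy_2)^2=4(w-1)(y_2^2-y_1y_2)+[y_1+(w-2)y_2]^2.
\]
With (\ref{kappa}) and (\ref{est}), it shows that the $K$ term is at least
\begin{equation}
-2.04\,y_1^2-2y_1y_2+0.98\,y_2^2. \label{core}
\end{equation}

Now consider the tail terms. In one chain put $T_n=\sum_{l\geq n}U_l\psi_l$ and $\xi_n=\tilde v_n/\psi_n$. Then
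\[
\langle\tilde v,D\tilde v\rangle=\sum_{n\geq1}\psi_{n-1}\psi_n(\xi_n-\xi_{n-1})^2,\qquad
\langle U,\tilde v\rangle=\sum_{n\geq1}T_n(\xi_n-\xi_{n-1}).
\]
Both $\psi_{n+1}/\psi_n=g'(U_n)$ and $U_{n+1}/U_n$ are at most $0.37$, so $T_n\leq U_n\psi_n/(1-0.37^2)$. The Cauchy--Schwarz inequality gives $\langle U,\tilde v\rangle^2\leq S\langle\tilde v,D\tilde v\rangle$, where
\[
S=\sum_{n\geq1}\frac{T_n^2}{\psi_{n-1}\psi_n}\leq\frac12\sum_{n\geq1}U_n^2\leq\frac23s^2U_0^2.
\]
The sum of these constants over all chains is at most $\frac23s^2b^2(1+1/w)<\frac89s<\frac14$.

Orthogonality to $u$ reads
\[
\sum_j\langle U(a_j),\tilde v_j\rangle=-t(b)y_1-t(a)y_2,\qquad t(a)\equiv T_0/a.
\]
The series $t(a)$ has positive coefficients and exceeds 1. The tail terms in Eq.~(\ref{K}) therefore add up to at least $4(y_1+\theta y_2)^2$, with $\theta=t(a)/t(b)\in(0,1)$.

Adding this to (\ref{core}) gives a quadratic form with leading coefficient $1.96$ and determinant
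\[
0.9208+8\theta-8.16\,\theta^2>0.
\]
It is positive unless $y_1=y_2=0$. In that case Eq.~(\ref{K}) reduces to the tail terms, which are positive for $v\neq0$. This completes the proof of (III).

\subsection{Bistability at fixed power}

Let $M=3$, fix $\varepsilon\geq2$, and vary $\mu$. All in-phase solitons then have $\lambda>2\varepsilon$, so $\mu>4$. The branches and $\varepsilon_b$ depend continuously on $\mu$, by the implicit function theorem.

The symmetric branch starts from $P=0$ at $\lambda=2\varepsilon$. It remains stable up to the first $\mu$ with $\varepsilon_b(\mu)=\varepsilon$, which exists by (\ref{eb}). At that point
\[
P>3a^2=\frac{9\varepsilon}{2N'(a^2)}>4.41\,\varepsilon.
\]

The type-1 branch is stable for all $\lambda\geq4\varepsilon$. Its power is unbounded, since $b^2>(\lambda-2\varepsilon)/1.02$. At $\lambda=4\varepsilon$ we have $s\leq1/8$ and $r>2.48$, and Eqs.~(\ref{est}) and (\ref{r}) give
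\[
P\leq\left(1+\tfrac43s^2\right)\left[N(b^2)+2N(a^2)\right]
\leq\tfrac{49}{48}\left(10-2r-\frac2r\right)\varepsilon<4.33\,\varepsilon.
\]
Both stable branches therefore cover the interval $4.33\varepsilon\leq P\leq4.41\varepsilon$, which proves (IV).

\section{Conclusion}

The in-phase fundamental solitons of the trilete lattice, and of its $M$-chain extension, are governed by one function whose nonlinear Taylor coefficients all have the same sign. Together with identity (\ref{sos}), this determines the nonlinear stability window of the symmetric solitons for all $\mu>2$, including broad solitons for which the VA misplaces the threshold.

The results confirm the stability window found numerically in Ref.~\cite{S}, but they change the picture of the transition. No stable asymmetric soliton emerges from the SSB point. For $\mu\geq4$, the branch with one dominant chain first runs, unstable, towards stronger coupling. It becomes stable only after turning back at a fold. The symmetry breaking is thus discontinuous, unlike that reported for two chains \cite{two}.

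Some questions remain open. The global count of asymmetric solitons is proved only for $\mu\geq4$. Stability is not decided for the symmetric soliton exactly at $\varepsilon_b$, nor for the outer type-1 branch between $\varepsilon_c/2$ and the fold. Sign-changing modes \cite{S} and vortices \cite{Kartashov} were not considered. Their stability requires a different argument, since the criteria used here rely on the positivity of the profile.

\end{document}
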